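\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Isomorphism of multiplier algebras]{Isomorphism of multiplier algebras is complete analytic already for varieties in the two-dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

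\begin{abstract}
We prove that algebraic isomorphism of the multiplier algebras of operator algebraic varieties in the unit ball of $\mathbb{C}^d$ is a complete analytic equivalence relation whenever $2\le d\le\infty$. Hartz and Lupini had shown that for $d=\infty$ it is not classifiable by countable structures. The range of dimensions is sharp: for $d=1$ the relation is Borel, although it is not classifiable by the orbits of any Polish group action. To obtain the upper bound, we show that every algebraic isomorphism between two such algebras is a composition operator, with no assumption on the varieties.
\end{abstract}

\maketitle

\section{Introduction}

For $d\in\N\cup\{\infty\}$, write $\B_d$ for the open unit ball of $\mathbb{C}^d$, where $\N=\{1,2,\dots\}$ and $\mathbb{C}^\infty=\ell^2$. The \emph{Drury--Arveson space} $H^2_d$ is the Hilbert space of analytic functions on $\B_d$ with reproducing kernel
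\[
K(z,w)=\frac{1}{1-\ip zw}.
\]
A nonempty set $V\subset\B_d$ is an \emph{operator algebraic variety}, or simply a \emph{variety}, if it is the joint zero set of a family of functions in $H^2_d$. The restrictions to $V$ of the multipliers of $H^2_d$ form an algebra $\M_V$. By the work of Agler and McCarthy \cite{AM00}, the multiplier algebras of all separable irreducible complete Nevanlinna--Pick spaces arise in this way. We write $V\cong_dW$ if $V,W\subset\B_d$ are varieties and $\M_V,\M_W$ are isomorphic as complex algebras.

For finite $d$, Davidson, Ramsey and Shalit \cite{DRS} proved that $\M_V$ and $\M_W$ are isometrically isomorphic exactly when an automorphism of the ball carries $V$ onto $W$. They also showed that an algebraic isomorphism is induced by a biholomorphism, provided that each variety is a finite union of irreducible varieties and a discrete one. Biholomorphic varieties need not have isomorphic algebras; see \cite{DHS} and the survey \cite{SS}. Hartz and Lupini \cite{HL} brought Borel complexity theory to the subject. Their main theorem, proved by a turbulence argument, is that $\cong_\infty$ is not classifiable by countable structures. As they point out, the family of algebras in their proof is classifiable by the orbits of a Polish group action. We know of no stronger lower bound in the literature. Our main result identifies the complexity exactly, and shows that two dimensions are enough.

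\begin{theorem}\label{T:main}
For $2\le d\le\infty$, the relation $\cong_d$ is a complete analytic equivalence relation.
\end{theorem}

In other words, $\cong_d$ is analytic and every analytic equivalence relation is Borel reducible to it. It is therefore as complex as isomorphism of separable Banach spaces \cite{FLR}. It has a non-Borel equivalence class, and it is not classifiable by the orbits of a Polish group action. Moreover, $\cong_\infty$ is Borel reducible to $\cong_2$. The varieties used in the proof are countable unions of lines and conics, intersected with $\B_2$.

Since the algebras $\M_V$ are usually nonseparable, even the analyticity of $\cong_d$ requires proof. It follows from the next theorem, which removes the hypotheses on the varieties and on the dimension from the result of \cite{DRS} just mentioned.

\begin{theorem}\label{T:auto}
Let $d\le\infty$ and let $V,W\subset\B_d$ be varieties. Every algebra isomorphism $\Phi:\M_V\to\M_W$ has the form $\Phi(\varphi)=\varphi\circ F$ for a bijection $F:W\to V$.
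\end{theorem}

The proper subvarieties of the disc $\D=\B_1$ are the Blaschke sequences, and their algebras are the quotients of $H^\infty$ by Blaschke products with simple zeros. Theorem \ref{T:main} fails in this case, while the nonclassification theorem of Hartz and Lupini persists in a stronger form.

\begin{theorem}\label{T:disc}
The relation $\cong_1$ is Borel, and hence is not complete analytic. Every $K_\sigma$ equivalence relation is Borel reducible to $\cong_1$. In particular, $\cong_1$ is classifiable neither by countable structures nor by the orbits of a Polish group action.
\end{theorem}

We do not determine the exact position of $\cong_1$ among Borel equivalence relations.

In Section \ref{S:borel} we express an arbitrary analytic equivalence relation as the solvability of an infinite linear system over $\Z$. Section \ref{S:kernels} contains the proof of Theorem \ref{T:auto} and the upper bound in Theorem \ref{T:main}. Section \ref{S:networks} develops a way of assembling varieties in $\B_2$ from discs, following a prescribed pattern and with uniform control of the multiplier norm. In Section \ref{S:coding} we use it to code linear systems, which gives the lower bound. Theorem \ref{T:disc} is proved in Section \ref{S:blaschke}.

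\section{Borel complexity theory}\label{S:borel}

Let $E,E'$ be equivalence relations on standard Borel spaces. We say that $E$ is \emph{Borel reducible} to $E'$ if some Borel map $f$ satisfies $xEy\iff f(x)E'f(y)$. An analytic equivalence relation is \emph{complete} if all analytic equivalence relations are Borel reducible to it. It suffices to consider those on the Cantor space $\Ca=\{0,1\}^\N$. The first natural examples are due to Louveau and Rosendal \cite{LR}. The varieties in $\B_d$, with the Effros Borel structure, form a standard Borel space \cite[Appendix]{HL}. We refer to \cite{Gao,Ke} for background.

A \emph{system} consists of a countable set $U$ of unknowns, a partition of $U$ into \emph{blocks}, and a countable family $(U_j)_{j\in J}$ of finite sets with union $U$. For $\alpha,\alpha'\in\{0,1\}^J$, a \emph{solution} for $(\alpha,\alpha')$ is a bounded function $c:U\to\Z$ which is odd at only finitely many elements of each block and satisfies
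\begin{equation}\label{E:system}
\sum_{u\in U_j}c_u=\alpha_j-\alpha'_j\qquad(j\in J).
\end{equation}

\begin{lemma}\label{L:system}
For every analytic equivalence relation $E$ on $\Ca$, there are a system and a continuous map $\alpha:\Ca\to\{0,1\}^J$ such that $xEy$ if and only if there is a solution for $(\alpha(x),\alpha(y))$.
\end{lemma}

\begin{proof}
Write $E$ as the projection onto the first two coordinates of $\Ca^3\setminus\bigcup_iK_i$, where the $K_i$ are compact. A \emph{cylinder} of generation $n$ in $\Ca^3$ is obtained by prescribing the first $n$ digits of all three coordinates.

For each nonempty clopen $A\subset\Ca^3$ take unknowns $u_A,v_A$, each forming its own block. For each $i$ take a block of unknowns $u_{i,A}$, indexed by the cylinders $A$ that meet $K_i$. The sets $U_j$ are
\[
\{u_A,v_A\},\quad\{u_{i,A},v_A\},\quad\{u_A,u_{A'},v_{A\cup A'}\},\quad\{u_{O\times\Ca\times\Ca},v_{\Ca\times O\times\Ca}\},
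\]
where $A\cap A'=\emptyset$ and $O\subset\Ca$ is nonempty and clopen. Put $\alpha_j(x)=0$ for the first three kinds and $\alpha_j(x)=1_O(x)$ for the last. Setting $m(A)=c_{u_A}$, we see that a solution for $(\alpha(x),\alpha(y))$ amounts to a bounded, finitely additive, integer-valued function $m$ on the clopen sets such that
\begin{enumerate}
\item for each $i$, only finitely many cylinders meeting $K_i$ have odd mass;
\item the first marginal of $m$ minus the second is $\delta_x-\delta_y$.
\end{enumerate}
If $xEy$, the point mass at any $(x,y,z)\notin\bigcup_iK_i$ has these properties.

Conversely, let $m$ be given. In each generation at most $2\sup|m|$ cylinders have nonzero mass, and each of them contains such a cylinder of the next generation. Their number is therefore eventually constant. It follows that $m$ is a finite sum $\sum_ln_l\delta_{(x_l,y_l,z_l)}$ over distinct points, with $n_l\in\Z$. By (1), $x_lEy_l$ whenever $n_l$ is odd. By (2),
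\[
\sum_ln_l(\delta_{x_l}-\delta_{y_l})=\delta_x-\delta_y.
\]
The left side gives even mass to the $E$-class of $x$. Hence so does the right side, and $xEy$.
\end{proof}

\section{Kernels and multiplier algebras}\label{S:kernels}

Put $k_w=K(\cdot,w)$. For $S\subset\B_d$, let $\F_S$ be the closed span of $\{k_w:w\in S\}$ and let $P_S$ be the orthogonal projection onto it. Thus $\|P_Sf\|$ is the norm of $f|_S$ in the space with kernel $K|_{S\times S}$. A nonempty set $S$ is a variety exactly when $k_z\in\F_S$ implies $z\in S$.

For a function $\varphi$ defined on $S$, let $\|\varphi\|_S\in[0,\infty]$ be the norm of the linear map $k_w\mapsto\overline{\varphi(w)}k_w$, $w\in S$. Equivalently, it is the least $t\ge0$ for which $(t^2-\varphi(z)\overline{\varphi(w)})K(z,w)$ is positive semi-definite on $S$. This norm is lower semicontinuous under pointwise convergence. Let $\M_S$ be the algebra of functions on $S$ of finite norm. By the Nevanlinna--Pick property \cite{AM02}, each of them extends to a multiplier of $H^2_d$ of the same norm, so the notation agrees with the introduction.

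Isomorphisms between these algebras are bounded, because the algebras are commutative and semisimple. If composition with a bijection $F$ is an isomorphism, then the extension property shows that it also induces isomorphisms $\M_{F(S)}\to\M_S$ for all subsets $S$, with the same bounds.

For an automorphism $\theta$ of the ball, let $b=\theta^{-1}(0)$ and
\[
j_\theta(z)=\frac{(1-\|b\|^2)^{1/2}}{1-\ip zb}.
\]
The map $f\mapsto j_\theta\cdot(f\circ\theta)$ is a unitary on $H^2_d$ carrying $\F_{\theta(S)}$ onto $\F_S$, and $\|\varphi\circ\theta\|_S=\|\varphi\|_{\theta(S)}$; see \cite{DRS} and \cite[Chapter 2]{Ru}.

We need the following result of Aleman, Hartz, McCarthy and Richter \cite[Lemma 4.1, Proposition 4.2 and the subsequent remark]{AHMR}.

\begin{fact}\label{F:gleason}
Let $V$ be a variety containing $0$. If a character of $\M_V$ has norm less than $1$ on the ideal $\{\psi:\psi(0)=0\}$, then it is evaluation at a point of $V$.
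\end{fact}

For the remaining characters we build a peak function, in the spirit of the theorem of Amar and Lederer \cite{AL} for $H^\infty$.

\begin{lemma}\label{L:peak}
Let $\chi$ be a character of $\M_V$ which is not evaluation at a point of the variety $V$. Then there is $h\in\M_V$ without zeros on $V$ such that $\|1-2h\|_V\le1$ and $\chi(h)=0$.
\end{lemma}

\begin{proof}
After applying an automorphism we may assume that $0\in V$. By Fact \ref{F:gleason}, there are $\psi_n$ with $\|\psi_n\|_V<1$, $\psi_n(0)=0$ and $\chi(\psi_n)\in[1-4^{-n},1)$. Put
\[
g_n=2^{-n}\frac{1+\psi_n}{1-\psi_n}.
\]
Multiplication by $g_n$ is an operator with nonnegative real part, and $\chi(g_n)\ge2^n$. The Schwarz lemma gives $|\psi_n(z)|\le\|z\|$, so $\sum_ng_n$ converges absolutely at every point of $V$.

For $I\subset\N$, let $h_I=(1+\sum_{n\in I}g_n)^{-1}$. If $I$ is finite, then $1-2h_I$ is the Cayley transform of an operator with nonnegative real part, so $\|1-2h_I\|_V\le1$. Pointwise limits give the same bound for all $I$. In particular, $\operatorname{Re}\chi(h_I)\ge0$.

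Let $h=h_\N$ and $h'=h_{\N\setminus\{n\}}$, so that $h'-h=g_nhh'$. If $\chi(h)\ne0$, then $\chi(h')\ne0$ and
\[
\operatorname{Re}\frac1{\chi(h)}=\operatorname{Re}\frac1{\chi(h')}+\chi(g_n)\ge2^n.
\]
This cannot hold for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:auto}]
Let $w\in W$, and suppose that $\chi(\varphi)=\Phi(\varphi)(w)$ is not evaluation at a point of $V$. Take $h$ from Lemma \ref{L:peak}. Since $\|1-h\|_V\le1$, the powers of $\Phi(1-h)$ are bounded in $\M_W$. Characters are contractive, so $\Phi(1-h)$ takes its values in $\{\zeta:|2\zeta-1|\le1\}$. Its powers therefore converge pointwise to the indicator function $e$ of the zero set of $\Phi(h)$. Hence $e\in\M_W$, $e(w)=1$ and $e\,\Phi(h)=0$. Now $\Phi^{-1}(e)h=0$ and $h$ has no zeros, so $e=0$, a contradiction.

Thus $\Phi$ is composition with a map $F:W\to V$. The same argument applied to $\Phi^{-1}$ provides an inverse of $F$.
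\end{proof}

\begin{corollary}\label{C:analytic}
The relation $\cong_d$ is analytic for every $d\le\infty$.
\end{corollary}

\begin{proof}
We claim that $V\cong_dW$ if and only if there are $C\in\N$ and dense sequences $(v_i)$ in $V$ and $(w_i)$ in $W$ with the following properties. First, $v_i=v_l$ exactly when $w_i=w_l$. Second, for all $n$ and all Gaussian rationals $\lambda_1,\dots,\lambda_n$,
\[
\big[(1-\lambda_i\overline{\lambda_l})K(v_i,v_l)\big]_{i,l\le n}\ge0\ \Longrightarrow\ \big[(C^2-\lambda_i\overline{\lambda_l})K(w_i,w_l)\big]_{i,l\le n}\ge0,
\]
and likewise with the two sequences interchanged. This condition is analytic.

If $V\cong_dW$, take $F$ from Theorem \ref{T:auto} and choose $(w_i)$ so that both $(w_i)$ and $(F(w_i))$ are dense. Conversely, the condition implies by approximation that $w_i\mapsto v_i$ induces an isomorphism $\M_{\{v_i\}}\to\M_{\{w_i\}}$. Restriction to a dense subset is an isomorphism, so $V\cong_dW$.
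\end{proof}

\section{Networks of discs in the ball}\label{S:networks}

In this section and the next, $\B=\B_2$ and $\Sp=\partial\B$. A \emph{disc} is a nonempty intersection of $\B$ with a complex affine line. For $a>0$ put $r=(\cosh a)^{-1/2}$ and consider the annulus
\[
Y_a=\{z\in\B:z_1^2+z_2^2=r^2\}=\{(r\cos\omega,r\sin\omega):|\operatorname{Im}\omega|<a/2\}.
\]
Its \emph{ends} are the two points $(\pm r,0)$. A \emph{wire} of \emph{width} $a$ is the image of $Y_a$, together with its ends, under an automorphism. Wires of different widths are not biholomorphic. By a \emph{curve} we mean a disc or a wire. The boundary $\partial S\subset\Sp$ of a curve $S$ consists of one or two real-analytic Jordan curves, called its \emph{boundary circles}.

An automorphism carries one pair of points to another exactly when the pairs have the same value of
\[
\Delta(z,w)=\frac{|1-\ip zw|^2}{(1-\|z\|^2)(1-\|w\|^2)}.
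\]
Let $0<t<1$ and $\gamma>0$. A \emph{cable} from $p$ to $p'$ with \emph{parameters} $(t,\gamma)$ consists of a \emph{middle disc} $M$, distinct points $q,q'\in M$, a wire with ends $p,q$ and a wire with ends $p',q'$, where
\begin{equation}\label{E:cable}
\Delta(p,q)=\Delta(p',q')=(1-t)^{-2},\qquad\Delta(q,q')=\gamma(1-t)^{-2}.
\end{equation}
The width of both wires is given by $\tanh^2(a/2)=1-t$. Two cables with the same parameters are \emph{congruent}: their three parts correspond under three automorphisms which match the points $p,q,q',p'$, in either direction.

A \emph{gadget} is a finite union of discs with pairwise disjoint boundaries, where each disc $D$ has a fixed conformal parametrization $\zeta\mapsto D(\zeta)$ by $\D$. A \emph{network} is a countable family of abstract copies of gadgets, together with a set of \emph{links} of each \emph{color} $m\in\N$. A link is an unordered pair of distinct discs, and links of the same color have no disc in common. The network is \emph{tame} if, for every $m$, the gadgets touched by links of color at most $m$ are copies of finitely many models, and the connected components that they form under these links have bounded finite size.

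\begin{theorem}\label{T:realize}
Let a tame network be given. One can place each gadget in $\B$ by an automorphism, choose parameters $(t_m,\gamma_m)$ with $t_1<t_2<\cdots$, and choose for each link $\{D,D'\}$ of color $m$ a cable from $D(t_m)$ to $D'(t_m)$ with parameters $(t_m,\gamma_m)$, so that the following hold. Call the gadgets, the middle discs and the wires \emph{pieces}.
\begin{enumerate}
\item Distinct pieces meet only at ends of wires. Each end lies on exactly two curves, namely its wire and the disc to which it is attached.
\item Let $X$ be the union of a nonempty family of pieces which contains, with each wire, the two pieces attached to it. Then $X$ is a variety, and every function $\varphi$ on $X$ satisfies
\begin{equation}\label{E:local}
\|\varphi\|_X\le7\sup\{\|\varphi\|_S:S\text{ is a piece in the family}\}.
\end{equation}
\end{enumerate}
\end{theorem}

The rest of the section is devoted to the proof. Its basis is that a thin wire is almost orthogonal to everything except the two discs that it joins.

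\subsection{Estimates for discs and wires}
To each curve $S$ we attach a finite measure $\mu_S$ on $\partial S$ such that
\begin{equation}\label{E:measure}
\|P_Sf\|^2\le\int|f|^2\,d\mu_S
\end{equation}
for $f$ analytic near $\overline\B$, with equality for discs.

A disc has the form $\{b+\varrho\zeta v:\zeta\in\D\}$ with $b\perp v$, $\|v\|=1$ and $\varrho^2=1-\|b\|^2$. On it, $K$ is $\varrho^{-2}$ times the Szeg\H{o} kernel, so we take $\varrho^2$ times normalized arc length. On $Y_a$ the kernel is
\begin{equation}\label{E:annulus}
\frac{\cosh a}{\cosh a-\cos(\omega-\overline{\omega'})}=\coth a\sum_{n\in\Z}e^{-a|n|}e^{in(\omega-\overline{\omega'})}.
\end{equation}
Up to normalization, this is the annulus kernel studied by Tsikalas \cite{Ts}. The function $\sum c_ne^{in\omega}$ has squared norm $\tanh a\sum e^{a|n|}|c_n|^2$. We may therefore take $\tanh a\,ds/2\pi$ on each of the circles $\omega=s\pm ia/2$. Finally, we put $\mu_{\theta(S)}=\theta_*(|j_\theta|^2\mu_S)$, which is consistent with our choice for discs.

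For $z\in\overline\B\setminus\partial S$ let
\[
\kappa_S(z)=\int|K(\zeta,z)|^2\,d\mu_S(\zeta).
\]
Then $\|P_Sk_z\|^2\le\kappa_S(z)$ in $\B$. Approximating by finite combinations of kernels, we see that the functions in $\F_S$ extend continuously to $\overline\B\setminus\partial S$, and that every orthonormal family $(g_n)$ in $\F_S$ satisfies
\begin{equation}\label{E:pointwise}
\sum_n|g_n(z)|^2\le\kappa_S(z).
\end{equation}
By the same approximation, \eqref{E:measure} holds for finite sums of functions from spaces $\F_{S'}$ with $\partial S'\cap\partial S=\emptyset$. For such $S'$ we obtain the Hilbert--Schmidt estimate
\begin{equation}\label{E:HS}
\|P_SP_{S'}\|_{\mathrm{HS}}^2\le\int\kappa_{S'}\,d\mu_S<\infty.
\end{equation}

For a wire $Y$ with ends $p,q$, put $\G_Y=\F_Y\ominus\operatorname{span}\{k_p,k_q\}$. For a gadget $G$, put $\G_G=\F_G$. In both cases $Q_S$ denotes the projection onto $\G_S$.

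\begin{lemma}\label{L:angle}
Let $a\to0$ along a sequence, and put $Y=Y_a$. Let $D_\pm$ be the discs given by $z_2=\sigma_\pm(z_1\mp r)$, where the slopes $\sigma_\pm$ converge to nonreal numbers. Then eventually $\partial Y$ is disjoint from $\partial D_\pm$, and
\[
\|Q_Y(g_++g_-)\|^2\le\big(\tfrac23+o(1)\big)\big(\|g_+\|^2+\|g_-\|^2\big)
\]
uniformly in $g_\pm\in\F_{D_\pm}$.
\end{lemma}

\begin{proof}
For a disc $D$ as above, lying in the line $L$, and for $z\in\Sp\setminus\partial D$, we have
\[
\kappa_D(z)=\frac{\varrho^2}{|1-\ip zb|^2-\varrho^2|\ip zv|^2}=\frac{\varrho^2}{\operatorname{dist}(z,L)^2}.
\]
At the point of $\partial Y$ with parameter $\omega=s\pm ia/2$, this gives
\[
\kappa_{D_+}=\frac{1+|\sigma_+|^2(1-r^2)}{|z_2-\sigma_+(z_1-r)|^2}
=\frac{1+o(1)}{2\big(\cosh\frac a2-\cos s\big)\,\big|\cos\frac\omega2+\sigma_+\sin\frac\omega2\big|^2}.
\]
The last factor in the denominator converges uniformly to a function of $s$ which equals $1$ at $s=0$. This function has no zeros, since the limit slope is not real. Disjointness follows. Moreover, $\tanh a/(2\cosh\frac a2-2\cos s)$ is asymptotic to a Poisson kernel concentrating at $s=0$. Adding the two boundary circles and using symmetry, we obtain
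\begin{equation}\label{E:two}
\kappa_{D_\pm}\,\mu_Y\longrightarrow2\delta_{(\pm1,0)}\quad\text{weakly}.
\end{equation}
Let $e_\pm$ be the normalized kernels at $(\pm r,0)$. By \eqref{E:annulus},
\[
\int|e_\pm|^2\,d\mu_Y=1+\frac{\coth(3a/2)}{\coth(a/2)}\longrightarrow\frac43.
\]
Since $Q_Ye_\pm=0$, we may assume that $g_\pm\perp e_\pm$. Then \eqref{E:pointwise} gives $|g_\pm|^2\le\|g_\pm\|^2(\kappa_{D_\pm}-|e_\pm|^2)$, whence
\[
\int|g_\pm|^2\,d\mu_Y\le\big(\tfrac23+o(1)\big)\|g_\pm\|^2.
\]
By \eqref{E:two} and the Cauchy--Schwarz inequality on the two halves $\pm\operatorname{Re}z_1\ge0$, we also have $\int|g_+g_-|\,d\mu_Y\le o(1)\|g_+\|\|g_-\|$. Now apply \eqref{E:measure}.
\end{proof}

\subsection{Finite configurations}
From now on in this section, middle discs count as gadgets. A \emph{configuration} is a finite family of gadgets and wires in $\B$ such that the ends of the wires lie on the gadgets. It is \emph{good} if all its boundary circles are pairwise disjoint and the operator matrices with zero diagonal
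\[
A=(Q_SQ_{S'})_{S\ne S'}\ \text{ on }\bigoplus_S\G_S,\qquad A'=(P_YP_{Y'})_{Y\ne Y'}\ \text{ on }\bigoplus_{Y\text{ wire}}\F_Y
\]
have norm less than $9/10$. A single gadget is good. Goodness passes to subconfigurations and is invariant under automorphisms.

Let $G$ be a gadget with discs $D_1,\dots,D_n$, and let $H:\bigoplus_i\F_{D_i}\to\F_G$ be the sum map. It has dense range, and $H^*H-I$ is compact by \eqref{E:HS}. Hence $HH^*=\sum_iP_{D_i}$ is invertible on $\F_G$ and differs from $P_G$ by a compact operator. In particular, $A$ is compact for every good configuration, and $\|P_Gf\|\le C\max_i\|P_{D_i}f\|$ with a constant that is unchanged when $G$ is moved by an automorphism.

\begin{lemma}\label{L:apart}
If $Z,Z'$ are good configurations, then $Z\cup\theta(Z')$ is good for some automorphism $\theta$.
\end{lemma}

\begin{proof}
Choose $\xi\in\Sp$ outside all the boundary circles. Let $\theta$ be the standard involution exchanging $0$ and $b$, and let $b\to\xi$. Then $\theta\to\xi$ and $j_\theta\to0$, uniformly on the boundary circles of $Z'$. By \eqref{E:HS}, all entries of $A$ and $A'$ between $Z$ and $\theta(Z')$ tend to zero.
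\end{proof}

\begin{lemma}\label{L:cables}
Let $D_1,D_1',\dots,D_n,D_n'$ be distinct discs of a good configuration. For some $\gamma>0$ and for some $t$ arbitrarily close to $1$, one can add cables with parameters $(t,\gamma)$ from $D_i(t)$ to $D'_i(t)$, for all $i$, so that the configuration remains good.
\end{lemma}

\begin{proof}
Add middle discs $M_1,\dots,M_n$ by Lemma \ref{L:apart}. We call the curves and pieces now present \emph{old}.

\emph{Step 1: exceptional points.} For distinct $\xi,\eta\in\Sp$ let
\[
\Sigma(\xi,\eta)=\{\zeta\in\Sp:(1-\ip\xi\eta)(1-\ip\eta\zeta)(1-\ip\zeta\xi)\in\R\}.
\]
These are the spinal spheres of complex hyperbolic geometry \cite{Go}. The definition is invariant under automorphisms, and $\Sigma((1,0),(-1,0))=\{\zeta\in\Sp:\zeta_1\in\R\}$.

Given a disc $M$ and $\xi\notin\partial M$, call $\eta\in\partial M$ \emph{exceptional} for $\xi$ if $\Sigma(\xi,\eta)$ contains an old boundary circle. There are only finitely many such points. Indeed, we may assume that $M=\{z_2=0\}$ and $\xi=(0,1)$. On a given circle choose $\zeta\ne(0,\pm1)$. For $\eta=(\tau,0)$, the condition $\zeta\in\Sigma(\xi,\eta)$ reads $(1-\tau\overline{\zeta_1})(1-\zeta_2)\in\R$, which has at most two unimodular solutions.

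\emph{Step 2: the ends of the wires.} We drop the index $i$. Put $p=D(t)$, $p'=D'(t)$, $\xi=D(1)$ and $\xi'=D'(1)$. As $t\to1$, we have $1-\|p\|^2\sim c(1-t)$ and $1-\|p'\|^2\sim c'(1-t)$ with $c,c'>0$.

Since $\xi\notin\partial M$, for $t$ near $1$ the radius of $M$ ending at $\eta\in\partial M$ contains a unique point $q$ near $\eta$ with $\Delta(p,q)=(1-t)^{-2}$. It depends continuously on $\eta$, and
\[
1-\|q\|^2\sim c^{-1}|1-\ip\xi\eta|^2(1-t)
\]
uniformly in $\eta$. Define $q'$ in the same way from $p'$ and $\eta'\in\partial M$. Fix $\eta$ not exceptional for $\xi$. Uniformly in $\eta'$,
\[
(1-t)^2\Delta(q,q')\longrightarrow\Psi(\eta')=\frac{cc'\,|1-\ip\eta{\eta'}|^2}{|1-\ip\xi\eta|^2\,|1-\ip{\xi'}{\eta'}|^2}.
\]
The function $\Psi$ vanishes exactly at $\eta$. Choose one $\gamma>0$ which, for every $i$, is less than $\max\Psi$ and differs from the values of $\Psi$ at the points exceptional for $\xi'$. For $t$ near $1$, the intermediate value theorem gives $\eta'$ such that \eqref{E:cable} holds. Along a sequence $t\to1$ these points converge, and their limit is neither $\eta$ nor exceptional for $\xi'$.

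We now have $2n$ pairs of ends, converging to $4n$ distinct points of $\Sp$. Below, $(p,q)\to(\xi,\eta)$ denotes any one of these pairs, with $p\in D$ and $q\in M$.

\emph{Step 3: the wires.} Choose automorphisms $\theta_t$ carrying the ends $(\pm r,0)$ of $Y_a$ to $p,q$. The numbers $1-r^2$, $1-\|p\|^2$ and $1-\|q\|^2$ are comparable. As $1-\|\theta_t(z)\|^2=|j_{\theta_t}(z)|^2(1-\|z\|^2)$, both numbers $|j_{\theta_t}(\pm r,0)|$ are bounded below. One of them is at most $(1-\|\theta_t^{-1}(0)\|^2)^{1/2}$. Hence a subsequence of $(\theta_t)$ converges to an automorphism $\theta$. The boundary of the wire $Y=\theta_t(Y_a)$ then converges to the circle $\Lambda_Y=\theta(\Sp\cap\R^2)$.

We are free to precompose all $\theta_t$ with a fixed rotation $(z_1,z_2)\mapsto(z_1,e^{i\phi}z_2)$. The resulting circles, for $0\le\phi<\pi$, lie in $\Sigma(\xi,\eta)$ and meet each other only at $\xi,\eta$. Each old boundary circle is real-analytic and is not contained in $\Sigma(\xi,\eta)$, so it meets this set in finitely many points. Thus, for all but finitely many $\phi$, the circle $\Lambda_Y$ meets the old boundary circles only at $\xi$ and $\eta$.

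Choosing the rotations one at a time, we can also make the circles $\Lambda_Y$ pairwise disjoint. A previously chosen circle avoids $\xi$ and $\eta$, so it suffices to see that it is not contained in $\Sigma(\xi,\eta)$. Its image under $\theta^{-1}$ satisfies $\ip{\dot z}z=0$, because automorphisms preserve complex tangent directions. For a path $z=(\cos s,e^{i\phi}\sin s)$ with $0<s<\pi$, this equation forces $\phi$ to be constant. Such a path cannot be a Jordan curve.

\emph{Step 4: goodness.} The mass of $\mu_Y$ tends to zero for each new wire $Y$. We have the following facts.
\begin{enumerate}
\item[(a)] By \eqref{E:measure}, $P_Y\to0$ strongly.
\item[(b)] We have $\kappa_Y\to0$ uniformly on compact subsets of $\Sp\setminus\Lambda_Y$. By \eqref{E:HS}, $\|P_YP_S\|\to0$ for every old or new curve $S$ other than $Y,D,M$.
\item[(c)] Eventually $\partial Y$ misses $\partial D$ and $\partial M$, and $\|Q_Y(P_D+P_M)Q_Y\|\le\frac23+o(1)$.
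\end{enumerate}
To get (c), apply Lemma \ref{L:angle} to $\theta_t^{-1}(D)$ and $\theta_t^{-1}(M)$. The limit lines enter $\B$, so their slopes are finite. Each meets $\Sp\cap\R^2$ only once, so their slopes are not real.

By (b) and (c), the boundary circles are eventually disjoint and the bound on $A'$ persists. If $A$ denotes the old matrix, then the new one is
\[
\begin{pmatrix}A&0\\0&0\end{pmatrix}+\begin{pmatrix}0&T^*\\T&0\end{pmatrix}+o(1),\qquad T=(Q_YQ_S)_{Y\text{ new},\,S\text{ old}}.
\]
Since $A$ is compact, (a) gives $\|TA\|\to0$. So the product of the two self-adjoint summands tends to zero. By considering high powers, we see that the norm of their sum is at most $\max(\|A\|,\|T\|)+o(1)$.

The entries of $TT^*$ are $Q_Y(\sum_{S\text{ old}}Q_S)Q_{Y'}$. Up to a compact operator, which contributes $o(1)$ by (a), the middle factor is the sum of the projections $P_S$ over all old curves. By (b) and (c), the diagonal entries have norm at most $\frac23+o(1)$. The other entries tend to zero by (b), except possibly for the terms $Q_YP_MQ_{Y'}$ coming from two wires of one cable.

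For unit vectors $f\in\F_Y$ and $f'\in\F_{Y'}$, we have $\ip{P_Mf}{f'}=\int f\overline{f'}\,d\mu_M$, and both functions have norm at most $1$ in $L^2(\mu_M)$. Cover $\partial M$ by two closed arcs, one missing $\Lambda_Y$ and one missing $\Lambda_{Y'}$. By (b) and \eqref{E:pointwise}, one of the two functions tends uniformly to zero on each arc. So these terms also tend to zero. Thus $\|T\|^2\le\frac23+o(1)$, and $\sqrt{2/3}<9/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:realize}]
Enumerate the gadgets of the network as $G_1,G_2,\dots$. Define \emph{$m$-classes} by taking the connected components under links of color at most $m$ and merging those of $G_1,\dots,G_m$. By tameness the $m$-classes are finite, and those with more than one gadget or with a link of color at most $m$ have finitely many isomorphism types.

We choose $(t_m,\gamma_m)$ inductively so that every $m$-class, with its links of color at most $m$, is realized by a good configuration. This is trivial for $m=0$. For the inductive step, take the $m$-class of $G_1$ and a representative of each of the other finitely many types. Together they consist of finitely many $(m-1)$-classes. Join the realizations of these by Lemma \ref{L:apart}, and add all the cables of color $m$ by Lemma \ref{L:cables}. Take $t_m>t_{m-1}$ so close to $1$ that no new end is a crossing point of two discs. The other $m$-classes are realized by copying the representatives. After applying an automorphism, the realization of the class of $G_1$ extends the previous one. The union of these realizations realizes the whole network.

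Let $X$ be as in (2). The matrices $A,A'$ of its family of pieces have norm at most $9/10$. Hence each $f\in\F_X$ has a unique expansion $f=\sum_Sf_S$ with $f_S\in\G_S$, and
\[
\tfrac1{10}\sum_S\|f_S\|^2\le\|f\|^2\le\tfrac{19}{10}\sum_S\|f_S\|^2.
\]
The upper estimate also holds for sums of vectors from the spaces $\F_Y$ of the wires.

If $z$ lies on a wire $Y$ and is not an end of $Y$, then $k_z$ has a nonzero component in $\G_Y$. No vector in the space $\F_S$ of another piece has such a component. Uniqueness of the expansion also shows that distinct gadgets are disjoint. Together with the choice of the $t_m$, this proves (1).

Suppose that $\|\varphi\|_S\le1$ for all pieces, and let $T_\varphi k_w=\overline{\varphi(w)}k_w$. If $f$ is a finite combination of kernels at points of $X$, then $T_\varphi f_S\in\F_S$ and $\|T_\varphi f_S\|\le\|f_S\|$. Summing separately over gadgets and wires, we get
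\[
\|T_\varphi f\|^2\le2\cdot\tfrac{19}{10}\sum_S\|f_S\|^2\le38\|f\|^2,
\]
which proves \eqref{E:local}.

Finally, suppose that $z\notin X$ and $k_z=\sum_Sf_S\in\F_X$. A piece $S_0$ is the zero set in $\B$ of a polynomial $g$. Applying the adjoint of multiplication by $g$ gives
\[
\overline{g(z)}\,k_z=\sum_{S\ne S_0}M_g^*f_S,\qquad M_g^*f_S\in\F_S.
\]
If $S_0$ is a wire, then the right side has no component in $\G_{S_0}$, so $f_{S_0}=0$. Once all wire components vanish, the same argument applies to the gadgets. Thus $k_z=0$, which is absurd. So $X$ is a variety.
\end{proof}

\section{Coding linear systems by varieties}\label{S:coding}

We use three kinds of gadgets: single discs, wheels and pairs.

The \emph{wheel} of order $N$ consists of the \emph{hub} $\{z_1=0\}$, the \emph{axle} $\{z_2=0\}$ and the \emph{spokes} $\{z_2=\frac12e^{\pi ik/N}\}$ for $k\in\Z/2N$. We parametrize the hub by $z_2$, and the other discs by positive multiples of $z_1$. The rotation of $z_2$ through the angle $\pi c/N$ fixes the axle and carries spoke $k$ to spoke $k+c$, respecting their parametrizations.

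The \emph{pair} of \emph{weight} $w\in\N$ consists of the parallel discs
\[
D(\zeta)=(\zeta,0),\qquad D'(\zeta)=\big(\lambda\zeta,\sqrt{1-\lambda^2}\big),\qquad\lambda=\exp(-2^{-w}).
\]
We identify functions on different pairs by means of these parametrizations.

\begin{lemma}\label{L:pair}
The multiplier norms on the pairs of weights $w$ and $w+1$ differ by a factor of at most $2$. On the pair of weight $w$,
\[
\|\varphi\|_{D\cup D'}\le2^{1+w/2}\max(\|\varphi\|_D,\|\varphi\|_{D'}),\qquad2^{w-1}\le\|1_D\|_{D\cup D'}^2\le2^w.
\]
\end{lemma}

\begin{proof}
Rescale the kernel functions at points of $D'$ by $\lambda$, which does not affect multiplier norms. The kernel on $D\cup D'$ becomes
\[
\sum_{n\ge0}\begin{pmatrix}1&\lambda^{n+1}\\\lambda^{n+1}&1\end{pmatrix}(\zeta\overline{\zeta'})^n.
\]
These matrices have common eigenvectors and eigenvalues $1\pm\lambda^{n+1}$. The eigenvalues change by a factor of at most $2$ when $\lambda$ is replaced by $\sqrt\lambda$, and they lie between $2^{-w-1}$ and $2$. Comparison of kernels gives the first two assertions. The formula also shows that $\|P_DP_{D'}\|=\lambda$, so $\|1_D\|^2_{D\cup D'}=(1-\lambda^2)^{-1}$.
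\end{proof}

Fix a system as in Section \ref{S:borel}. Let $\Gamma=\bigoplus_{u\in U}\Z/2$, with standard generators $e_u$. A \emph{cube} of type $\tau$ is a family of single discs, its \emph{vertices}, indexed by $\Gamma$, in which $h$ and $h+e_u$ are linked with color $(\mathrm{cube},\tau,u)$. We define a network as follows, enumerating the countably many colors in any order.

\begin{itemize}
\item For each block $b$ there is one cube of type $b$, called its \emph{base}.
\item For each $j\in J$ there are cubes of type $j$, called \emph{tokens}: a token $T(j,u,k)$ for every $u\in U_j$ and $k\in\N$, and one \emph{spare} token.
\item For each unknown $u$, each $N\in\N$ and each $h\in\Gamma$, there is a wheel $W(u,N,h)$ of order $N$. Its axle is linked, with color $(\mathrm{axle},u,N)$, to vertex $h$ of the base of the block containing $u$.
\item For each $j$ with $u\in U_j$, spoke $k$ of $W(u,N,h)$ is linked to a new disc, the \emph{socket} $s(j,u,N,h,k)$, with color $(\mathrm{socket},j,u,N,k+h_u\bmod2)$.
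\item For each $N$, every vertex of every token of type $j$ is linked to a new disc, its $N$th \emph{plug}, with color $(\mathrm{plug},j,N)$.
\item For $0<k<2N$, the socket $s(j,u,N,h,k)$ and the $N$th plug at vertex $h$ of $T(j,u,k)$ form a pair of weight $\min(k,2N-k)$. All other sockets and plugs are single discs.
\end{itemize}

The sequences $T(j,u,1),T(j,u,2),\dots$ will behave like Hilbert's hotel. Turning all wheels belonging to $u$ by $c_u$ steps shifts these sequences by $c_u$, at a cost that depends only on $|c_u|$. An odd turn also requires a translation of the base in the direction $e_u$, and a translation involves only finitely many directions.

The network is tame. To see this, fix finitely many colors, and let $N_0$ bound the indices $N$ in them. The wheels and pairs touched by these colors have order and weight at most $N_0$. Each gadget lies over some $h\in\Gamma$, and each component lies over a coset of a fixed finite subgroup. Over a given $h$, only boundedly many base vertices, wheels and gadgets containing a socket are touched. A token vertex has boundedly many relevant plugs, and it is connected to a different cube only through such a gadget. So the components have bounded size.

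Realize the network by Theorem \ref{T:realize}. Each spare token, with its plugs, is a connected component of the network. For $\alpha\in\{0,1\}^J$, delete the spare tokens of the types $j$ with $\alpha_j=0$, together with their plugs and cables. The union $X_\alpha$ of the remaining pieces is a variety. For each open $O\subset\B$ the set $\{\alpha:X_\alpha\cap O\ne\emptyset\}$ is open, so the map $\alpha\mapsto X_\alpha$ is Borel.

\begin{proposition}\label{P:coding}
We have $X_\alpha\cong_2X_{\alpha'}$ if and only if there is a solution for $(\alpha,\alpha')$.
\end{proposition}

\begin{proof}
Let $c$ be a solution, bounded by $C\in\N$. For a block $b$, define $g^b\in\Gamma$ by $g^b_u=c_u\bmod2$ for $u\in b$ and $g^b_u=0$ otherwise. We construct a bijection between the discs of the two networks.

Translate the base of $b$ by $g^b$. For $u\in b$, send $W(u,N,h)$ to $W(u,N,h+g^b)$, turning it by $c_u$ steps. Let the sockets follow their spokes. Their colors are preserved, since $c_u+g_u^b$ is even. For $k>C$, send vertex $h$ of $T(j,u,k)$ to vertex $h+g^b$ of $T(j,u,k+c_u)$. The numbers of tokens of type $j$ left over in the source and in the target are
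\begin{equation}\label{E:count}
C|U_j|+\alpha_j\qquad\text{and}\qquad\sum_{u\in U_j}(C+c_u)+\alpha_j'.
\end{equation}
They agree by \eqref{E:system}. Match these tokens arbitrarily, preserving the indices of vertices. Let all plugs follow their vertices.

This bijection preserves links and colors. It induces a bijection $F:X_\alpha\to X_{\alpha'}$, given by the rotations on wheels, by the parametrizations on the other discs, and by congruences on cables. On each piece other than a pair, $F$ preserves multiplier norms. A pair of weight greater than $C$ is mapped onto a pair, and its weight changes by at most $C$. A pair of weight at most $C$ is handled by the second assertion of Lemma \ref{L:pair}. Thus $\|\varphi\circ F\|_S\le2^{C+1}\|\varphi\|_{X_{\alpha'}}$ for all pieces $S$, and composition with $F$ is bounded by \eqref{E:local}. Every pair of weight greater than $2C$ in the target is the image of a pair of weight greater than $C$, so the same reasoning applies to $F^{-1}$. Hence $X_\alpha\cong_2X_{\alpha'}$.

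Conversely, suppose that the algebras are isomorphic. By Theorem \ref{T:auto}, an isomorphism is induced by a bijection $F:X_\alpha\to X_{\alpha'}$. The coordinates of $F$ and $F^{-1}$ are multipliers, so they are analytic on every curve. There are countably many curves, each defined by a polynomial. By the identity theorem, $F$ and $F^{-1}$ map each curve into a single curve, so $F$ maps curves biholomorphically onto curves. It preserves the widths of wires, and hence their colors. The middle discs are exactly the discs that meet two wires of the same width. Therefore $F$ induces a bijection between the discs of the two networks which preserves links, colors and intersections. In particular, it acts on the base of each block $b$ as translation by some $g^b\in\Gamma$, and it maps tokens of type $j$ onto tokens of type $j$.

For a socket $s$ and a plug $p$, let $w(s,p)$ be their weight if they form a pair, and $0$ otherwise. By Lemma \ref{L:pair} and \eqref{E:local}, the norm $\|1_s\|_{s\cup p}$ is comparable to $2^{w(s,p)/2}$ with absolute constants. Hence there is $C\in\N$ such that
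\begin{equation}\label{E:weights}
|w(F(s),F(p))-w(s,p)|\le C\qquad\text{for all }s,p.
\end{equation}

Fix $u\in b$ and $N>C$. The axle of $W(u,N,0)$ goes to that of $W(u,N,g^b)$. So $F$ maps the hub to the hub and preserves its center. It is thus a rotation on the hub, and it sends spoke $k$ to spoke $k+c$ for some integer $c\in(-N,N]$. The colors of the sockets force $c\equiv g_u^b\pmod2$.

Let $u\in U_j$. Applying \eqref{E:weights} to the pair containing $s(j,u,N,0,N)$ gives $|c|\le C$. For $C<k<2N-C$, the pair containing $s(j,u,N,0,k)$ is mapped onto a pair, again by \eqref{E:weights}. It follows that $F$ maps $T(j,u,k)$ onto $T(j,u,k+c)$. Taking $k=C+1$ shows that $c$ is independent of $N$. Call it $c_u$.

Thus $T(j,u,k)$ goes to $T(j,u,k+c_u)$ for all $k>C$. The remaining tokens of type $j$ are matched bijectively, so the two numbers in \eqref{E:count} agree. This is \eqref{E:system}. Finally, $|c_u|\le C$, and $c_u$ is odd for only finitely many $u\in b$, because $g^b$ has finite support.
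\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:system} and Proposition \ref{P:coding}, every analytic equivalence relation is Borel reducible to $\cong_2$. For $d\ge2$, the inclusion $\B_2\subset\B_d$ induces a Borel map on varieties which does not change their algebras. Corollary \ref{C:analytic} completes the proof.
\end{proof}

\section{Blaschke sequences}\label{S:blaschke}

By Theorem \ref{T:auto}, the variety $\D$ is alone in its $\cong_1$-class. So let $V$ be a finite or infinite Blaschke sequence, with Blaschke product $B_V$. For $0<\delta<1/2$, a \emph{$\delta$-cluster} of $V$ is a nonempty intersection of $V$ with a component of $\{|B_V|<\delta\}$. We use the interpolation theorem from Carleson's proof of the corona theorem \cite{Ca}; see also \cite[Chapter 12]{Du}.

\begin{fact}\label{F:carleson}
For $0<\delta<1/2$ there is a constant $L_\delta\geq1$ with the following property. If $B$ is a finite Blaschke product with simple zeros, and $f$ is analytic and bounded by $1$ on $\{z\in\D:|B(z)|<\delta\}$, then some function in $H^\infty$ of norm at most $L_\delta$ agrees with $f$ at the zeros of $B$.
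\end{fact}

\begin{lemma}\label{L:clusters}
\begin{enumerate}
\item Every function $\varphi$ on $V$ satisfies $\|\varphi\|_V\le L_\delta\sup_S\|\varphi\|_S$, where $S$ ranges over the $\delta$-clusters.
\item If $S\subset V$, $C\ge1$, $\|1_S\|_V\le C$ and $\delta\le1/(8C^2)$, then $S$ is a union of $\delta$-clusters.
\item Let $\delta<\delta'$. Two components of $\{|B_V|<\delta\}$ with a common boundary point on $\partial\D$ lie in the same component of $\{|B_V|<\delta'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On each component use a norm-preserving $H^\infty$ extension of $\varphi$ from the corresponding cluster. Apply Fact \ref{F:carleson} to the finite subproducts of $B_V$, whose sublevel sets are smaller, and pass to the limit.

(2) Extend $1_S$ to $f\in H^\infty$ of norm at most $C$. Then $|f^2-f|\le2C^2|B_V|<1/4$ on $\{|B_V|<\delta\}$. Hence $\operatorname{Re}f\ne1/2$ there, and $f$ cannot take both values $0$ and $1$ on one component.

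(3) Map $\D$ onto the strip $0<\operatorname{Im}z<1$, sending the common boundary point to $+\infty$. Given $l>0$, for large $s$ the two components contain disjoint polygonal arcs crossing the rectangle $|\operatorname{Re}z-s|\le l$ from left to right. Some segment of the line $\operatorname{Re}z=s$ joins the arcs through the region between them. The maximum principle for $B_V(z)e^{-\varepsilon(z-s)^2}$ on this region gives
\[
|B_V|\le e^\varepsilon\max(\delta,e^{-\varepsilon l^2})
\]
on the segment. This is less than $\delta'$ for small $\varepsilon$ and large $l$.
\end{proof}

Let $\I_C(V,W)$ be the set of injections $F$ from a subset of $V$ into $W$ such that
\[
\|\varphi\circ F\|_V\le C\|\varphi\|_W,\qquad\|\psi\circ F^{-1}\|_W\le C\|\psi\|_V
\]
for all $\varphi\in\M_W$ and $\psi\in\M_V$, where the compositions are extended by zero. It suffices to test these inequalities on finitely supported functions. Indeed, multiplying a function by the normalized tails of the Blaschke product gives finitely supported approximants which converge pointwise and have no larger norm. Identifying maps with their graphs, we conclude that $\I_C(V,W)$ is a compact subset of $\{0,1\}^{V\times W}$.

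\begin{proposition}\label{P:criterion}
Two Blaschke sequences satisfy $V\cong_1W$ if and only if there is $C\in\N$ such that, for all finite $S\subset V$ and $S'\subset W$, some $F\in\I_C(V,W)$ has $S$ in its domain and $S'$ in its range.
\end{proposition}

\begin{proof}
Necessity follows from Theorem \ref{T:auto}. For sufficiency, take $F_n\in\I_C(V,W)$ such that each point of $V$ is eventually in the domain and each point of $W$ is eventually in the range.

Choose $\delta_1>\delta_2>\cdots$ with $\delta_1\le1/(8C^2)$ and $\delta_{k+1}\le1/(8C^2L_{\delta_k}^2)$. Call the $\delta_k$-clusters \emph{$k$-clusters}. By Lemma \ref{L:clusters}(1) and (2), the domain and range of every $H\in\I_C(V,W)$ are unions of $1$-clusters, and
\begin{equation}\label{E:levels}
H\text{ and }H^{-1}\text{ map $(k+1)$-clusters in their domains into $k$-clusters.}
\end{equation}
Pass to a subsequence converging to some $F\in\I_C(V,W)$, with domain $V_0$ and range $W_0$. We may also assume that, for all $x\in V$ and $k$, the $k$-cluster of $F_n(x)$ either is eventually constant or takes infinitely many values, and likewise for $F_n^{-1}$. For $k\ge1$, let $V_k$ consist of those $x\in V\setminus V_0$ for which it is eventually constant. Define $W_k$ symmetrically. Then $V_1\supset V_2\supset\cdots$. The first two steps below also hold with $V$ and $W$ interchanged.

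\emph{Step 1. If $k\ge3$ and $x,x'\in V_k$ lie in one $1$-cluster, then they lie in one $(k-2)$-cluster.} Let $g:V\to\overline\D$ be a pointwise limit of a subsequence of $(F_n)$. Then $\|g^m\|_V\le C$ for all $m\ge0$. Since $x\notin V_0$, the point $\xi=g(x)$ is unimodular. The powers of $(1+\overline\xi g)/2$ have norm at most $C$ and converge pointwise to the indicator of $\{g=\xi\}$. By Lemma \ref{L:clusters}(2), $g(x')=\xi$. So the components of $\{|B_W|<\delta_k\}$ which eventually contain $F_n(x)$ and $F_n(x')$ both have $\xi$ as a boundary point. By Lemma \ref{L:clusters}(3), $F_n(x)$ and $F_n(x')$ eventually lie in one $(k-1)$-cluster. Now apply \eqref{E:levels}.

\emph{Step 2. If $k\ge2$ and $x\in V_k$, then the eventual $k$-cluster of $F_n(x)$ is contained in $W_{k-1}$.} For $y$ in this cluster, $F_n^{-1}(y)$ eventually lies in the $(k-1)$-cluster of $x$. That cluster is disjoint from $V_0$, so $y\notin W_0$.

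\emph{Step 3. Matching.} For each $2$-cluster $S$ that meets $V_6$, choose $x_S\in S\cap V_6$, and let $S'$ be the eventual $2$-cluster of $F_n(x_S)$.

The map $S\mapsto S'$ is injective. Indeed, suppose that $S_1'=S_2'$. By Step 2, $F_n(x_{S_1})$ and $F_n(x_{S_2})$ eventually belong to $W_5$. By Step 1 they lie in one $3$-cluster, so $S_1=S_2$ by \eqref{E:levels}. Also, the sets $S'$ cover $W_7$. If $y\in W_7$, then by Step 2 the point $F_n^{-1}(y)$ eventually lies in $S\cap V_6$ for a fixed $S$. By Step 1 it lies in the $4$-cluster of $x_S$, so $y\in S'$.

For each $S$ fix $n$ so large that $F_n(x_S)\in S'\cap W_5$, and consider the restriction
\[
F_n:S\cap F_n^{-1}(S')\longrightarrow F_n(S)\cap S'.
\]
Its domain and range are unions of $3$-clusters. By Step 1, they contain $S\cap V_5$ and $S'\cap W_5$, respectively. These restrictions and $F$ together form a bijection $V'\to W'$ between unions of $3$-clusters, with
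\[
V'\supset V_0\cup V_7,\qquad W'\supset W_0\cup W_7.
\]
On each $3$-cluster the bijection agrees with an element of $\I_C(V,W)$, and similarly for its inverse. Lemma \ref{L:clusters}(1) gives $\M_{V'}\cong\M_{W'}$.

\emph{Step 4. Absorbing the remainder.} Let $S$ be a $10$-cluster in $V\setminus V'$. The sets $F_n(S)$ lie in infinitely many different $7$-clusters. Take finitely many that lie in distinct $7$-clusters. For large $m$, \eqref{E:levels} shows that their images under $F_m^{-1}$ lie in distinct $8$-clusters of $V$. Thus, both in $V$ and in $W$, infinitely many $8$-clusters contain a copy of $S$ of the form $F_m^{-1}F_n(S)$ or $F_n(S)$. The algebra of each copy is isomorphic to $\M_S$ with bounds $C^2$, and its indicator has norm at most $C^2L_{\delta_{10}}$. The same holds for the $10$-clusters in $W\setminus W'$.

Let $\mathcal Z$ be the $\ell^\infty$-product of countably infinitely many copies of each $\M_S$, where $S$ ranges over the $10$-clusters in $V\setminus V'$ and in $W\setminus W'$. Choose the corresponding copies in pairwise distinct $8$-clusters. Lemma \ref{L:clusters}(1) then shows that $\mathcal Z$ is isomorphic to a direct factor of $\M_V$, and to one of $\M_W$. It also shows that $\mathcal Z\times\M_{V\setminus V'}\cong\mathcal Z\cong\mathcal Z\times\M_{W\setminus W'}$. Since $\mathcal Z\times\mathcal Z\cong\mathcal Z$, Pe{\l}czy\'nski's decomposition method gives
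\[
\M_V\cong\M_V\times\mathcal Z\cong\M_{V'}\times\mathcal Z\cong\M_{W'}\times\mathcal Z\cong\M_W\times\mathcal Z\cong\M_W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:disc}]
Enumerate Blaschke sequences without repetitions in a Borel way \cite[Theorem 12.13]{Ke}, so that $\I_C(V,W)\subset\{0,1\}^{\N\times\N}$. Testing on finitely supported functions with Gaussian rational values shows that $\{(V,W,F):F\in\I_C(V,W)\}$ is Borel. Its sections are compact. Requiring the domain and range of $F$ to contain the first $n$ points, as far as these exist, leaves a Borel set with $\sigma$-compact sections. The projection of such a set is Borel by the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke}. By Proposition \ref{P:criterion}, $\cong_1$ is Borel.

Rosendal \cite{Ro} proved that every $K_\sigma$ equivalence relation is Borel reducible to the relation $\sup_n|x_n-y_n|<\infty$ on $\prod_n\{0,\dots,n-1\}$. We reduce this relation to $\cong_1$. Let $\rho$ be the pseudohyperbolic metric. Put $z_n=1-2^{-n}$, choose $z_n'\in(z_n,1)$ with
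\[
\rho(z_n,z_n')=\varepsilon_n=2^{-3n^2-x_n},
\]
and let $V_x=\{z_n,z_n':n\in\N\}$. The map $x\mapsto V_x$ is Borel.

Both $(z_n)$ and $(z_n')$ are interpolating sequences, and the Blaschke product $B$ of $(z_n)$ satisfies $|B(z_n')|\asymp\varepsilon_n$. Hence $\M_{V_x}$ consists of the bounded functions with $|\varphi(z_n)-\varphi(z_n')|=O(\varepsilon_n)$. Necessity is the Schwarz lemma. For sufficiency, use $f_1+Bf_2$, choosing $f_1$ to interpolate on $(z_n)$ and then $f_2$ on $(z_n')$. So $V_x\cong_1V_y$ if $x-y$ is bounded.

Conversely, $\|1_{\{z\}}\|_{\{z,w\}}=1/\rho(z,w)$. An isomorphism is therefore induced by a bijection that is bi-Lipschitz for $\rho$, as in \cite{DHS}. Points with different indices are uniformly separated. So for large $n$ the bijection sends the two points of index $n$ to two points of a common index $m$, with $|3n^2+x_n-3m^2-y_m|$ bounded. This forces $m=n$ for large $n$, and $x-y$ is bounded.

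Finally, eventual equality on $\Ca^\N$ is a $K_\sigma$ relation which, by Kechris and Louveau \cite{KL}, is not Borel reducible to the orbit relation of any Borel action of a Polish group. Isomorphism of countable structures is such an orbit relation. This gives the last assertion.
\end{proof}

\end{document}
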